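\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\wh}{\wedge_h}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{On the Leibniz Rule in Quantum de Rham Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao and Zhou that,
on any Poisson manifold, the quantum exterior differential $d_h$ is a
derivation of the quantum exterior product $\wedge_h$.
The forms which obey the Leibniz rule include the constant $1$, and they are
stable under $d_h$ and under multiplication by functions. These operations
produce all forms.
We also show that the rule fails for every bi-vector field which is not
Poisson, and we recover the known description of the quantum de Rham
cohomology ring.
\end{abstract}

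\maketitle

Quantum de Rham cohomology was introduced by Cao and Zhou \cite{CZ1, CZ2}.
See Koszul \cite{Kos} and Brylinski \cite{Bry} for the operator $\delta$ on
which it is built, and Vaisman \cite{Vai} for background on Poisson
manifolds.
The theory rests on one theorem (\cite{CZ1}, Theorem 2): the differential
$d_h = d - h\delta$ is a derivation of the deformed product $\wh$.
In this note we give a simpler proof of it.

Cao and Zhou verify the rule by brute force when the first factor is a
$1$-form, and then use induction. The associativity of $\wh$ takes them a
separate long computation. Their second proof, which uses a connection,
applies only to regular Poisson manifolds.
Later, Shurygin \cite{Shu1, Shu2} determined the cohomology and its ring
structure, and Dotsenko, Shadrin and Vallette \cite{DSV} showed that the
exponential of contraction by the Poisson bi-vector conjugates $d$ to $d_h$.
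The same exponential carries $\wedge$ to $\wh$. This is a form of Wick's
theorem (see Bourbaki \cite{Bou}, \S 9, and Jadczyk \cite{Jad}).
Together these two facts imply the Leibniz rule, and this is the shortest
earlier route we know. We do not know whether it has been written out as
such, since we have seen only abstracts of Shurygin's work.

Compared with these proofs, ours has the following features:
\begin{enumerate}
\item The rule is checked directly only when the first factor is a function.
The computation for $1$-forms disappears.
\item Nothing is conjugated. Neither Wick's theorem nor the Cartan formula
for the Schouten--Nijenhuis bracket is needed.
\item The Poisson condition enters only through $d_h^2 = 0$.
No connection is chosen, and no component of the bi-vector is differentiated.
\item Associativity is needed only when the first factor is a $1$-form,
and this case follows from one commutator.
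\end{enumerate}

The proof is motivated by the textbook argument for the uniqueness of the
exterior derivative (see e.g.\ Warner \cite{War}, Chapter 2), which builds
all forms out of functions by means of $d$.
We build them by means of $d_h$ instead.
The point is that applying $d_h$ to the Leibniz rule for $\alpha$ gives the
Leibniz rule for $d_h\alpha$.
The complete argument consists of Lemma \ref{lem:one}, Lemma \ref{lem:two}
and the proof of Theorem \ref{thm:main}.
Its only outside input is Koszul's identity $\delta^2 = 0$, which we also
reprove.

\vspace{.2in}

\noindent {\bf 1. Quantum exterior algebra}.
Fix a field $\bk$ of characteristic zero, a $\bk$-vector space $V$ with a
finite basis $\{e_i\}$ and dual basis $\{e^i\}$, and a bi-vector $w$ with
components $w^{ij} = w(e^i, e^j) = -w^{ji}$. Repeated indices are summed.
For $v \in V$ and $\alpha \in \Lambda^k(V^*)$, we write
$v \vdash \alpha = \iota_v\alpha$ for the insertion of $v$ in the first slot,
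and $\alpha \dashv v = (-1)^{k-1}\iota_v\alpha$ for its insertion in the last.
A form occurring as an operator acts by left exterior multiplication, and
$[A, B] = AB - BA$.

Let $h$ be an indeterminate of degree $2$. The {\em quantum exterior product}
of \cite{CZ1} is the $\bk[h]$-bilinear product on $\Lambda(V^*)[h]$ given by
$$
\alpha \wh \beta = \sum_{n \geq 0} \frac{h^n}{n!}
w^{i_1j_1} \cdots w^{i_nj_n}
(\alpha \dashv e_{i_1} \dashv \cdots \dashv e_{i_n}) \wedge
(e_{j_n} \vdash \cdots \vdash e_{j_1} \vdash \beta).
$$
It has unit $1$. For $\theta \in V^*$, put
$\theta^\sharp = \theta(e_i)w^{ij}e_j$. Then
\begin{equation} \label{eq:theta}
\theta \wh \beta = (\theta + h\iota_{\theta^\sharp})\beta.
\end{equation}

The next statement is the first case of associativity treated in \cite{CZ2}.
We replace the computation given there by the usual normal ordering
commutator.

\begin{Lemma} \label{lem:one}
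For $\theta \in V^*$ and $\alpha, \beta \in \Lambda(V^*)[h]$, we have
$$(\theta \wh \alpha) \wh \beta = \theta \wh (\alpha \wh \beta).$$
\end{Lemma}

\begin{proof}
We work in $\Lambda(V^* \oplus V^*)[h]$, and mark the two copies of $V^*$ by
$'$ and $''$. Let $m(\alpha' \wedge \beta'') = \alpha \wedge \beta$ and
$L = w^{ij}\iota''_{e_j}\iota'_{e_i}$. Since
$L(\alpha' \wedge \beta'') =
w^{ij}(\alpha \dashv e_i)' \wedge (e_j \vdash \beta)''$,
the definition reads $\alpha \wh \beta = m\,e^{hL}(\alpha' \wedge \beta'')$.
Put $X = \theta^\sharp$. The operator $L$ commutes with all contractions, and
$[L, \theta'] = \iota''_X$. Hence
$$
m\,e^{hL}(\theta' + h\iota'_X)
= m\,(\theta' + h\iota'_X + h\iota''_X)\,e^{hL}
= (\theta + h\iota_X)\,m\,e^{hL},
$$
where the last step is the product rule for $\iota_X$.
Apply this to $\alpha' \wedge \beta''$ and use (\ref{eq:theta}).
\end{proof}

Full associativity follows, essentially as in \cite{CZ2}.
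It will not be used until \S 3.

\begin{Theorem}[Cao--Zhou] \label{thm:alg}
The product $\wh$ is associative and supercommutative.
\end{Theorem}

\begin{proof}
Let $P$ be the composite of the operators
$\theta_1 \wh \cdot\,, \dots, \theta_k \wh \cdot\,$.
By (\ref{eq:theta}), $P1$ equals $\theta_1 \wedge \cdots \wedge \theta_k$ up
to terms of lower exterior degree, so such elements span $\Lambda(V^*)[h]$
over $\bk[h]$. Lemma \ref{lem:one} gives
$(P\beta) \wh \gamma = P(\beta \wh \gamma)$. Taking $\beta = 1$ shows that
$P$ is left multiplication by $P1$, so this identity is associativity.
Finally, the generators anticommute, because
$\theta \wh \eta = \theta \wedge \eta + hw(\theta, \eta)$ for
$\theta, \eta \in V^*$.
\end{proof}

\vspace{.2in}

\noindent {\bf 2. Quantum de Rham complex}.
Now let $w$ be a bi-vector field on a manifold $M$. Applied in each fiber,
\S 1 gives a $C^\infty(M)[h]$-bilinear product $\wh$ on $\Omega(M)[h]$. Set
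$$
K = w \vdash \cdot\; = \tfrac{1}{2}w^{ij}\iota_{e_i}\iota_{e_j}, \qquad
\delta = Kd - dK, \qquad d_h = d - h\delta.
$$
For a function $f$, let $X_f = (df)^\sharp$ and $\{f, g\} = X_fg = w(df, dg)$.
The bi-vector $w$ is {\em Poisson} if this bracket satisfies the Jacobi
identity, or equivalently if the Schouten--Nijenhuis bracket $[w,w]$ vanishes.
Clearly $d\delta + \delta d = 0$, so $d_h^2 = h^2\delta^2$.
Koszul \cite{Kos} proved that $\delta^2 = 0$ when $w$ is Poisson, and
therefore $d_h^2 = 0$ in that case.

\begin{Theorem}[Cao--Zhou] \label{thm:main}
Let $(M, w)$ be any Poisson manifold. Then
\begin{equation} \label{eq:leibniz}
d_h(\alpha \wh \beta) = d_h\alpha \wh \beta
+ (-1)^{|\alpha|}\alpha \wh d_h\beta
\end{equation}
for all homogeneous $\alpha$ and all $\beta$, both in $\Omega(M)[h]$ and in
$\Omega(M)[h, h^{-1}]$.
\end{Theorem}

We need two remarks on $d_h$, which hold for every bi-vector field.

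\begin{Lemma} \label{lem:two}
{\rm (i)} For a function $f$, we have
$d_h(f\beta) = df \wh \beta + f\,d_h\beta$.

{\rm (ii)} Let $U$ be a coordinate chart. If a $C^\infty(U)[h]$-submodule $S$
of $\Omega(U)[h]$ contains $1$ and is stable under $d_h$, then
$S = \Omega(U)[h]$.
\end{Lemma}

\begin{proof}
(i) The product rule for contractions gives
$[K, \theta] = -\iota_{\theta^\sharp}$ for a $1$-form $\theta$.
Since $K$ commutes with $f$, we get the standard formula
\begin{equation} \label{eq:deltaf}
[\delta, f] = [K, [d, f]] = [K, df] = -\iota_{X_f}.
\end{equation}
So $[d_h, f] = df + h\iota_{X_f}$, which is $df \wh \cdot\,$ by
(\ref{eq:theta}).

(ii) Let $k \geq 1$, and suppose that $S$ contains the forms of degree less
than $k$. For $\gamma \in \Omega^{k-1}(U)$ we have
$d\gamma = d_h\gamma + h\delta\gamma \in S$.
The forms $d\gamma$ generate $\Omega^k(U)$ over $C^\infty(U)$, so
$\Omega^k(U) \subset S$.
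\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is local, and the Laurent case follows on multiplying by powers
of $h$. So we work in $\Omega(U)[h]$ for a chart $U$.
Call a homogeneous element $\alpha$ {\em good} if (\ref{eq:leibniz}) holds for
all $\beta$. The constant $1$ is good.
Suppose that $\alpha$ is good. Then $h\alpha$ is clearly good.
So is $f\alpha$, by Lemma \ref{lem:two}(i) and Lemma \ref{lem:one}:
\begin{align*}
d_h(f\alpha \wh \beta)
&= df \wh (\alpha \wh \beta) + f\,d_h(\alpha \wh \beta) \\
&= (df \wh \alpha + f\,d_h\alpha) \wh \beta
   + (-1)^{|\alpha|}f\alpha \wh d_h\beta \\
&= d_h(f\alpha) \wh \beta + (-1)^{|\alpha|}f\alpha \wh d_h\beta.
\end{align*}
Next apply $d_h$ to (\ref{eq:leibniz}), and expand $d_h(\alpha \wh d_h\beta)$
by (\ref{eq:leibniz}) again. Since $d_h^2 = 0$, we obtain
$$0 = d_h(d_h\alpha \wh \beta) + (-1)^{|\alpha|}d_h\alpha \wh d_h\beta,$$
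which says that $d_h\alpha$ is good.
By Lemma \ref{lem:two}(ii), the good elements span $\Omega(U)[h]$.
\end{proof}

We add three comments.
First, Koszul's identity itself follows from Lemma \ref{lem:two}, without
using Theorem \ref{thm:main}.
Let $X = X_f$, and let $\cL_X = d\iota_X + \iota_Xd$ be the Lie derivative.
As in \cite{CZ1}, \S 9, we have $\delta\iota_X + \iota_X\delta = [K, \cL_X]$,
because $K$ commutes with $\iota_X$. So (\ref{eq:deltaf}) gives
\begin{equation} \label{eq:square}
[d_h^2, f] = -h^2(\delta\iota_X + \iota_X\delta)
= h^2[\cL_X, K] = h^2\,(\cL_Xw) \vdash \cdot\;.
\end{equation}
On the other hand,
$$
(\cL_Xw)(dg_1, dg_2) = \{f, \{g_1, g_2\}\} - \{\{f, g_1\}, g_2\}
- \{g_1, \{f, g_2\}\}.
$$
Thus $d_h^2$ commutes with all functions exactly when $w$ is Poisson.
In that case its kernel on a chart is a $C^\infty(U)[h]$-submodule which
contains $1$ and is stable under $d_h$. By Lemma \ref{lem:two}(ii),
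$d_h^2 = 0$.

Second, the converse of Theorem \ref{thm:main} holds.
If (\ref{eq:leibniz}) is valid for a bi-vector field $w$, then $d_h^2$ is an
even derivation of $\wh$. It annihilates functions, so it commutes with them,
and $w$ is Poisson by (\ref{eq:square}).

Third, the normalization of $w \vdash \alpha$ is left implicit in \cite{CZ1},
and ours is the only possible one.
Replacing $K$ by $cK$ gives $[d_h, f] = df + ch\iota_{X_f}$, so the case
$\alpha = f$ of (\ref{eq:leibniz}) forces $c = 1$ unless $w = 0$.

\vspace{.2in}

\noindent {\bf 3. Quantum de Rham cohomology}.
For a Poisson manifold $M$, let $Q_hH^*_{dR}(M)$ and
$Q_{h, h^{-1}}H^*_{dR}(M)$ denote the cohomology of $d_h$ on $\Omega(M)[h]$
and on $\Omega(M)[h, h^{-1}]$ respectively.
By Theorems \ref{thm:alg} and \ref{thm:main}, both are associative
supercommutative rings, which is Theorem 3 of \cite{CZ1}.
Cao and Zhou identified them as deformations of $H^*_{dR}(M)$ under extra
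hypotheses. Shurygin \cite{Shu1, Shu2} removed these hypotheses; see also
\cite{DSV}. The general result now takes a few lines.

\begin{Theorem} \label{thm:ring}
For any Poisson manifold, there are isomorphisms of graded rings
$$
Q_hH^*_{dR}(M) \cong H^*_{dR}(M)[h], \qquad
Q_{h, h^{-1}}H^*_{dR}(M) \cong H^*_{dR}(M)[h, h^{-1}].
$$
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:alg} and the universal property of the exterior algebra,
the identity map on $1$-forms extends to a homomorphism of graded
$C^\infty(M)[h]$-algebras
$$\Phi: (\Omega(M)[h], \wedge) \rightarrow (\Omega(M)[h], \wh).$$
It is invertible, since $\Phi - 1$ lowers the exterior degree.
In a chart, $\Phi(dx^I)$ is a quantum product of the forms $dx^i = d_hx^i$, so
it is $d_h$-closed by Theorem \ref{thm:main}. Hence
$$d_h\Phi(f\,dx^I) = df \wh \Phi(dx^I) = \Phi\,d(f\,dx^I).$$
Therefore $\Phi$ is an isomorphism of differential graded algebras, and it
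remains one after $h$ is inverted.
\end{proof}

Finally, $[K, \theta] = -\iota_{\theta^\sharp}$ gives
$e^{-hK}(\theta \wedge \beta) = \theta \wh e^{-hK}\beta$, whence
$\Phi = e^{-hK}$. So Wick's theorem and the conjugation formula of \cite{DSV},
the two inputs of the earlier route, come out here as corollaries.

\begin{thebibliography}{99}

\bibitem{Bou} N. Bourbaki,
{\em Alg\`ebre, Chapitre 9: Formes sesquilin\'eaires et formes quadratiques},
Hermann, Paris, 1959.

\bibitem{Bry} J.-L. Brylinski,
{\em A differential complex for Poisson manifolds},
J. Differential Geom. {\bf 28} (1988), 93--114.

\bibitem{CZ1} H.-D. Cao, J. Zhou,
{\em On quantum de Rham cohomology theory},
Electron. Res. Announc. Amer. Math. Soc. {\bf 5} (1999), 24--34.
Our numbering and conventions follow arXiv:math/9804145.

\bibitem{CZ2} H.-D. Cao, J. Zhou,
{\em On quantum de Rham cohomology}, arXiv:math/9806157.

\bibitem{DSV} V. Dotsenko, S. Shadrin, B. Vallette,
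{\em De Rham cohomology and homotopy Frobenius manifolds},
J. Eur. Math. Soc. {\bf 17} (2015), 535--547.

\bibitem{Jad} A. Jadczyk,
{\em On the bundle of Clifford algebras over the space of quadratic forms},
arXiv:2103.09767.

\bibitem{Kos} J.-L. Koszul,
{\em Crochet de Schouten--Nijenhuis et cohomologie},
Ast\'erisque, hors s\'erie (1985), 257--271.

\bibitem{Shu1} V. V. Shurygin, Jr.,
{\em The cohomology of the Brylinski double complex of Poisson manifolds, and
the quantum de Rham cohomology},
Russian Math. (Iz. VUZ) {\bf 48} (2004), no. 10, 70--76.

\bibitem{Shu2} V. V. Shurygin, Jr.,
{\em Quantum de Rham cohomology ring for Poisson manifolds},
Kazan. Gos. Univ. Uchen. Zap. Ser. Fiz.-Mat. Nauki {\bf 147} (2005), no. 1,
192--196.

\bibitem{Vai} I. Vaisman,
{\em Lectures on the geometry of Poisson manifolds},
Progress in Mathematics {\bf 118}, Birkh\"auser, Basel, 1994.

\bibitem{War} F. W. Warner,
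{\em Foundations of differentiable manifolds and Lie groups},
Graduate Texts in Mathematics {\bf 94}, Springer, New York, 1983.

\end{thebibliography}

\end{document}
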